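\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbA{\mathbb{A}}
\def\g{\mathfrak{g}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\dd{\mathrm{d}}
\def\dU{\mathbf{d}}
\def\fd{\mathfrak{d}}
\def\fD{\mathfrak{D}}
\def\fA{\mathfrak{A}}
\def\fF{\mathfrak{F}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\Loc{\mathsf{Loc}}
\def\GSol{G\mathbf{Sol}}
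\def\reg{\mathrm{reg}}
\def\YM{\mathrm{YM}}
\def\ia{\mathrm{int}}
\def\WF{\mathrm{WF}}
\def\supp{\mathrm{supp}\,}
\def\ih{\tfrac{i}{\hbar}}
\def\DR{\Delta^{\mathrm{R}}}
\def\DA{\Delta^{\mathrm{A}}}
\def\Vb{\overline{V}}
\def\sk{\vspace{2mm}}

\title{Deformation quantization of the stack of Yang-Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a deformation quantization of four-dimensional Yang-Mills theory in which Planck's constant is the only formal parameter. For every compact structure group with semisimple Lie algebra, we obtain a functor from globally hyperbolic spacetimes to topologically free $\ast$-algebras over $\bbC[[\hbar]]$ that satisfies Einstein causality and the time-slice axiom. Its classical limit is a Poisson algebra of smooth functions on the regular part of the Yang-Mills stack. This algebra contains all local gauge-invariant observables and smeared Wilson loops, and it separates gauge equivalence classes of solutions on all principal bundles. The regular part is the whole stack if the Cauchy surfaces are non-compact. Otherwise it omits the solutions with continuous symmetries, which we cover by a differential graded quantization.
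\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}

Quantum Yang-Mills theory on curved spacetimes has been constructed rigorously as a formal power series around one classical solution \cite{Hollands,FR}. Such a series sees only an infinitesimal neighborhood of that solution. It cannot compare fields on different principal bundles or with different holonomies, although these belong to the most characteristic features of a gauge theory.
\sk

Benini, Schenkel and Schreiber \cite{BSS} proposed to retain this information by keeping the classical dynamics exact and expanding only in $\hbar$. Their program asks for a description of the space of all classical solutions, for a Poisson algebra of functions on it, and for a formal deformation of this algebra. They carried out the first step by constructing the stack $\GSol(M)$ of Yang-Mills solutions on a globally hyperbolic spacetime $M$.
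\sk

We carry out the other two steps in dimension four, for compact $G$ with semisimple Lie algebra. Let $\GSol^\reg(M)$ be the whole stack if the Cauchy surfaces of $M$ are non-compact, and the substack of solutions with finite automorphism group otherwise. Our main result, Theorem \ref{theo:main}, has two parts.
{\bf (I)}~There is a locally covariant quantum field theory $M\mapsto\fA(M)$ in the sense of \cite{BFV}, satisfying Einstein causality and the time-slice axiom, such that $\fA(M)\cong\cP(M)[[\hbar]]$ is a deformation quantization of an algebra $\cP(M)$ of smooth functions on $\GSol^\reg(M)$ with the Peierls bracket.
{\bf (II)}~Every gauge-invariant microcausal functional of the connection belongs to $\cP(M)$. This includes smeared Wilson loops, and $\cP(M)$ separates the isomorphism classes of points of the stack.
\sk

The strategy is that of Fedosov \cite{Fedosov}: an observable is a flat section of a bundle whose fibers are the perturbative algebras. Its use in field theory was suggested by Hollands and worked out for $\Phi^4$-theory by Collini \cite{Collini}. The closest earlier result on gauge theory is due to Taslimi Tehrani and Zahn \cite{TZ}, who found a flat connection on the perturbative Yang-Mills algebras near a generic solution on a spatially compact spacetime. They point out that this is not yet a Fedosov quantization, since they do not pass to gauge equivalence classes and leave aside both symmetric solutions and the analysis. In particular, one still needs to know which classical observables extend to flat sections, and whether the flat sections form a deformation of an algebra of functions. Within the program of \cite{BSS}, quantizations were known for linear Yang-Mills theory \cite{BBS} and on finite graphs \cite{BPS}.
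\sk

Several of our tools are borrowed. Adding the variation of the background to the BRST differential goes back to \cite{KZ}, and the multiplet $(A,\eta,\varphi)$ used below is that of topological Yang-Mills theory \cite{BaulieuSinger}. Master equations over a space of backgrounds are used for topological theories in \cite{CMW,MW}. Our Ward identity combines the anomalous master Ward identity \cite{BD,Hollands} with perturbative agreement \cite{HW05,Zahn15}. That background independence reduces gauge anomalies to one loop is an insight of Zahn \cite{Zahn22}.
\sk

The paper is organized as follows. Section \ref{sec:prelim} introduces families of gauge fields and recalls the known existence theorem for time-ordered products, which is our input from renormalization theory. Our families are connections on $U\times M$, including the components along the parameter space $U$ that are removed by concretification in \cite{BSS}. In Section \ref{sec:master} we solve a quantum master equation for all families, on-shell or not. The curvature along $U$ pairs off with the ghost, so that the obstruction theory becomes elementary.
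\sk

In Section \ref{sec:interacting} we attach to each family a differential graded algebra, whose differential combines the BRST operator with the Fedosov connection. In Section \ref{sec:flat} we show that every gauge-invariant microcausal functional extends to a flat section. The main analytic ingredient is a gauge-covariant Hadamard function whose dependence on the connection is controlled microlocally. Section \ref{sec:main} defines $\fA(M)$ and proves (I) and (II). The three appendices treat the Hadamard function, the linearized Yang-Mills complex and the classical Cauchy problem.


\section{Preliminaries}\label{sec:prelim}

Let $\Loc$ be the category of connected, oriented and time-oriented globally hyperbolic four-manifolds, with the causal embeddings of \cite[Section 4.1]{BSS}. We write morphisms as inclusions $M\subseteq N$ and call them Cauchy if $M$ contains a Cauchy surface of $N$. We fix a compact Lie group $G$ with semisimple Lie algebra $\g$ and a $G$-invariant inner product on $\g$, which contains the coupling constants. The integrated pairing of forms is $\langle\cdot,\cdot\rangle$, and $\delta_A$ is the formal adjoint of $\dd_A$.

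The Koszul sign rule is in force throughout. We display formulas for even arguments; odd ones are made even by auxiliary odd constants.

\subsection{Families of gauge fields}

A {\em family} on $M$ is a connection $\bbA$ on a principal bundle $U\times P\to U\times M$, where $U$ is diffeomorphic to some $\bbR^n$. Isomorphisms of families may depend on $u\in U$. The components along $M$ form a smoothly parametrized gauge field $A=(A_u)$ in the sense of \cite{BSS}. We split the curvature of $\bbA$ as $F_A+\eta+\varphi$, where $\eta$ and $\varphi$ have form degree one and two along $U$. We write $\dU$ for the covariant exterior derivative along $U$. The family is {\em on-shell} if every $A_u$ solves the Yang-Mills equation. A single connection is a family over a point.

\begin{defi}
A solution $A$ on $M$ is {\em regular} if the Cauchy surfaces of $M$ are non-compact or $\ad P$ has no non-zero parallel section. A family is regular if it consists of regular solutions. We denote the corresponding full substack of $\GSol(M)$ by $\GSol^\reg(M)$.
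\end{defi}

A smooth function on $\GSol^\reg(M)$ is thus an isomorphism-invariant function of regular solutions that is smooth on every regular family. The following classical facts are proved in Appendix \ref{app:cauchy}.

\begin{lem}\label{lem:classical}
\begin{itemize}
\item[(i)] Restriction along a Cauchy morphism is an equivalence between the groupoids of smoothly $U$-parametrized solutions.
\item[(ii)] Restriction along any morphism preserves regularity. Restriction along a Cauchy morphism also reflects it.
\item[(iii)] At a regular solution, every smooth linearized solution is tangent to a smooth curve of regular solutions.
\end{itemize}
\end{lem}

\subsection{The classical master action}\label{subsec:action}

Fix a family. Consider an $\ad P$-valued one-form $a$ of degree $0$ and sections $c,\bar c,b$ of $\ad P$ of degrees $1,-1,0$. Functionals of these fields take values in $\Omega^\bullet(U)$, and form degree counts towards the degree. The operator $\dU$ acts on their kernels, and $\dU^2$ is the gauge rotation by $\varphi$. Put $\gamma=\dU+X$, where $X$ is the vector field
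\begin{equation}\label{eqn:X}
Xa=-\eta-\dd_{A+a}c,\qquad Xc=-\varphi-\tfrac12[c,c],\qquad X\bar c=b,\qquad Xb=[\varphi,\bar c].
\end{equation}
The first two equations say that the curvature of $\bbA+a+c$, with $X$ added to the exterior derivative, equals $F_{A+a}$. The Bianchi identity gives $\gamma^2=0$ and $\gamma S_\YM(A+a)=0$, where $S_\YM(A)=-\frac12\langle F_A,F_A\rangle$. Identities between actions are understood for their densities, up to divergences.

Adjoin antifields and the antibracket $(\cdot,\cdot)$. Let $\widehat X$ and $N_\varphi$ be the actions, linear in the antifields, that generate $X$ and $\dU^2$. Then $S=S_\YM(A+a)+\gamma\langle\bar c,\delta_Aa+\tfrac12b\rangle+\widehat X$ satisfies
\begin{equation}\label{eqn:CME}
\dU S+\tfrac12(S,S)+N_\varphi=0.
\end{equation}
Indeed, the terms without antifields express $\gamma$-invariance and the others express $\gamma^2=0$. Equation \eqref{eqn:CME} survives when we set the antifield of $b$ to zero and eliminate $b$ by its algebraic field equation. We do so from now on. The remaining fields and antifields are
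\[
y=(a,c,\bar c),\qquad y^+=(a^+,c^+,\bar c^+),
\]
the latter of degrees $-1,-2,0$, and $b$ abbreviates $-\delta_Aa\pm\bar c^+$. The classical differential
\[
s:=\dU+(S,\cdot)
\]
squares to zero by \eqref{eqn:CME}.

Let $J$ and $L$ be the first and second derivatives of $S_\YM$ at $A$. We split $S=S_0+V_0$, where
\[
S_0=S_\YM(A)+\langle J,a\rangle+\tfrac12\langle y,\Box y\rangle
\]
collects the terms of degree at most two in $y$ that contain none of $y^+,\eta,\varphi$. The operator $\Box$ is $L-\dd_A\delta_A$ on $a$ and $\pm\delta_A\dd_A$ on the ghosts. Up to signs it is normally hyperbolic for every $A$. We denote its retarded and advanced Green operators by $\DR,\DA$ and put $\Delta=\DR-\DA$.

For an action $Z$ we write $Z(\psi)$ for the integral of its density against a function $\psi$ on $M$, and $Z'$ for its Euler-Lagrange derivative with respect to $y$. The derivative along a configuration $v$ is $\partial_v$.

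\subsection{Microcausal kernels}

Let $\Vb_\pm\subseteq T^\ast M$ be the two closed causal cones, including zero.

\begin{defi}\label{defi:admissible}
Consider a $U$-dependent multilinear map with $n$ inputs and $p$ outputs, given by a distributional kernel on $U\times M^p\times M^n$. It is {\em admissible} if its support is proper over $U\times M^p$ and every covector $(\rho,k,\zeta)$ in its wave front set satisfies
\[
\zeta\in\Vb_\pm^{\,n}\quad\Longrightarrow\quad k\in\Vb_\mp^{\,p},\quad k\neq0,\quad\zeta\neq0.
\]
For $p=0$ this excludes all $\zeta\in\Vb_+^{\,n}\cup\Vb_-^{\,n}$, and the kernel is called {\em microcausal}.
\end{defi}

Admissible maps send smooth sections to smooth sections and depend smoothly on $u$. Examples are multi-differential operators, properly supported pseudodifferential operators, and smooth kernels with the stated support property. Further examples are $\DR$ and $\DA$ on sections supported in a fixed past compact, respectively future compact, set. This holds because null geodesic flow preserves the two cones.

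\begin{lem}\label{lem:admissible}
Composites of admissible maps are admissible. In particular, substituting an admissible map into a microcausal kernel gives a microcausal kernel.
\end{lem}
\begin{proof}
Insert the outputs of $C$ into $B$. The composite exists because $\WF(C)$ has no element with vanishing input covector. By \cite[Theorem 8.2.14]{Hormander}, its wave front set arises from pairs $(k,\zeta_B,-l)\in\WF(B)\cup0$ and $(l,\zeta_C)\in\WF(C)\cup0$, where we suppress $\rho$. Let all entries of $\zeta=(\zeta_B,\zeta_C)$ lie in $\Vb_+$. Then so do those of $-l$, and $l$ or $\zeta_C$ can vanish only if the whole covector of $C$ does. Hence the covector of $B$ is non-zero, and admissibility of $B$ gives the claim. The case of $\Vb_-$ is the same.
\end{proof}

Assign {\em weight} $1$ to $y$, and weight $2$ to $y^+$, to $\hbar$ and to one-forms on $U$. Then $V_0$ has weight at least $3$. Let $\cO(\bbA)$ be the algebra of $\Omega^\bullet(U)$-valued formal power series in $(y,y^+)$ with microcausal kernels.

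\begin{rem}\label{rem:homotopy}
Suppose a chain map $\pi$ of a linear complex of fields is homotopic to the identity through an admissible homotopy $k$. Then pullback along $\pi$ is homotopic to the identity on microcausal polynomials. In polynomial degree $n$ one uses the symmetrization of $\sum_j\pi^{\otimes j}\otimes k\otimes1^{\otimes(n-j-1)}$.
\end{rem}

\subsection{Wick algebras and time-ordered products}

A {\em Hadamard function} is a distribution $H$ on $U\times M^2$ that is a bisolution of $\Box$, satisfies $H-H^T=i\Delta$, and has wave front set in $\{k\in\Vb_+\setminus0,\ k'\in\Vb_-\setminus0\}$. One is constructed in Appendix \ref{app:hadamard}. A symmetric or antisymmetric kernel with this wave front bound is smooth, so any two Hadamard functions differ by a smooth kernel.

The {\em Wick algebra} $\cW(\bbA)$ is $\cO(\bbA)[[\hbar]]$ with the product
\[
w\star w'=w\,\exp\big(\hbar\langle\overleftarrow{\partial_y},H\overrightarrow{\partial_y}\rangle\big)\,w'.
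\]
It is independent of $H$ up to canonical isomorphism and functorial in $M$, and it has an involution that fixes the real linear fields \cite{BF,HW01}. Elements with causally disjoint supports commute. We write $\cW(K)$ for the elements supported in $K\subseteq M$. We call the forms on $U$, the smeared antifields and the elements $\langle v,\Box y\rangle$ the {\em central generators}.

As in \cite{Fedosov}, we also use series with negative powers of $\hbar$, provided that their weights are bounded below and each weight occurs in finitely many terms. Continuity and closure refer to sequential convergence in H\"ormander's sense, weight by weight. The product is separately continuous, admissible substitutions are continuous, and the smeared linear fields and antifields generate a dense $\Omega^\bullet(U)[[\hbar]]$-subalgebra.

The following theorem is proved in \cite{HW01,HW02,HW05} for scalar fields and extended to ghosts, antifields and background connections in \cite{Hollands,Zahn14}; see also \cite[Section 2]{Zahn22}. For (T6) see \cite{DF}. No Ward identity is assumed.

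\begin{theo}\label{theo:T}
There are graded symmetric $\Omega^\bullet(U)[[\hbar]]$-multilinear maps $T$ from compactly supported local functionals to $\cW(\bbA)$ with the following properties, where $\cS(F):=T(e^{iF/\hbar})$.
\begin{itemize}
\item[(T1)] $T(F_1\otimes\cdots\otimes F_n)$ is supported in $\bigcup_j\supp F_j$. It equals $T(F_1\otimes\cdots\otimes F_k)\star T(F_{k+1}\otimes\cdots\otimes F_n)$ if the first $k$ supports do not meet the causal past of the others. For real $F$ the element $\cS(F)$ is unitary.
\item[(T2)] $T$ commutes with each $\partial_v$ and treats antifields as coefficient functions. It preserves the grading in which $y$ and $y^+$ count once and $\hbar$ twice.
\item[(T3)] If $\ell$ is at most linear in $y$, then $T(\ell\otimes\cdot)=\Lambda_\ell\,T(\cdot)$, where $\Lambda_\ell w:=\ell\star w+i\hbar\,\partial_{\DR\ell'}w$.
\item[(T4)] $T$ is defined pointwise in $U$ in terms of $A_u$. It is covariant under bundle maps covering causal embeddings, does not use the orientation, and scales homogeneously up to logarithms.
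\item[(T5)] The numerical distributions in the Wick expansion of $T$ satisfy the microlocal spectrum condition, also in smooth families of metrics and connections. That is, the spacetime part of each covector in their wave front set is non-zero and arises from a graph whose edges are null geodesics. Each edge carries a parallel cotangent covector, which contributes with opposite signs at its two ends and lies in $\Vb_+$ at the later end.
\item[(T6)] For local $Z$, the element $\cS(F)^{-1}\star T(Z\otimes e^{iF/\hbar})$ has no negative powers of $\hbar$. Modulo $\hbar$ it is $Z(y_F)$, where $y_F=y-\DR F'(y_F)$.
\end{itemize}
\end{theo}

If $F$ has weight at least $3$, then $\cS(F)$ converges. By (T6), conjugation with $\cS(F)$ preserves $\cW(\bbA)$. Property (T1) implies
\begin{equation}\label{eqn:factor}
\cS(F_1+F+F_2)=\cS(F_1+F)\star\cS(F)^{-1}\star\cS(F+F_2)\qquad\text{if }\supp F_1\cap J^-(\supp F_2)=\emptyset.
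\end{equation}

We shall also use the standard classification of counterterms \cite{HW01,Hollands,Zahn14,KM}. Suppose a tensor field depends locally, covariantly and smoothly on the metric and the connection, possibly linearly on further tensor fields, and scales as in (T4). Then it is an invariant polynomial of the corresponding mass dimension in the metric, its inverse, and covariant derivatives of the curvatures and of these further fields.


\section{The quantum master equation}\label{sec:master}

The goal of this section is a quantum version of \eqref{eqn:CME}. Families are not assumed to be on-shell.

\subsection{Ward identity}\label{subsec:ward}

Let $O\subseteq M$ be open, relatively compact and causally convex, and let $\psi\in C_c^\infty(M)$ equal $1$ on $O$. Put
\[
s_0:=\dU+(S_0,\cdot),\qquad B:=(\dU S_0+N_\varphi)(\psi),\qquad \xi:=-\DR B'.
\]
The functional $B$ is odd and at most quadratic in $(y,y^+)$. Let $\Xi y$ be the part of $\xi$ that is linear in $y$. Differentiating the Green operators and using causal convexity gives $\dU\Delta=\Xi\Delta+\Delta\Xi^T$ on $O^2$. Hence $e:=\Xi H+H\Xi^T-\dU H$ is symmetric there. It obeys the wave front bound of $H$, so it is smooth. It follows that
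\begin{equation}\label{eqn:fd}
\fd:=s_0+\partial_\xi+\tfrac\hbar2\langle e,\partial_y^2\rangle\ :\ \cW(O)\longrightarrow\cW(\bbA)
\end{equation}
is a continuous $\ast$-derivation of the $\star$-product. It is determined by its values on linear functionals, so it does not depend on $H$. We put $\nabla:=\fd+\ih T(B)\star$.

\begin{propo}\label{propo:ward}
For local $F$ supported in $O$,
\begin{equation}\label{eqn:ward}
\nabla\cS(F)=\ih\,T\big(\Phi(F)\otimes e^{iF/\hbar}\big),\qquad
\Phi(F)=B+s_0F+\tfrac12(F,F)+\sum_{n\geq1}\tfrac1{n!}\cA_n(F,\dots,F).
\end{equation}
Here the $\cA_n$ are real covariant multi-differential operators, independent of $O$ and $\psi$. Their coefficients are polynomial in covariant derivatives of the Riemann tensor, $F_A$ and $\eta$, and at most linear in $\eta$. They are divisible by $\hbar$, commute with each $\partial_v$, and vanish if one argument is affine in $(y,y^+)$.
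\end{propo}
\begin{proof}
Define $\cQ$ on the symmetric algebra of local functionals by $\cQ e^{iF/\hbar}=\ih\Phi(F)\otimes e^{iF/\hbar}$. We need $\nabla T=T\cQ$, which is clear on the empty product. Suppose that the $\cA_k$ with $k<n$ have been constructed and set the others to zero. Let $E_n$ be $\nabla T-T\cQ$ on $n$ factors.
\sk

{\em Step 1.} For compactly supported $v$ and affine $\ell$ supported in $O$ we have
\begin{equation}\label{eqn:commutators}
[\partial_v,\nabla]=[\partial_v,s_0]+\ih\Lambda_{\partial_vB},\qquad
[\nabla,\Lambda_\ell]=\Lambda_{s_0\ell}-i\hbar\,(\ell,\cdot).
\end{equation}
The first relation follows from $\partial_v\xi=-\DR(\partial_vB)'$. For the second, let $\ell$ be linear in $y$ and put $v=\DR\ell'$. The commutator is the sum of left multiplication by
\[
\fd\ell+\ih[T(B),\ell]+\partial_vB
=\dU\ell-\langle\ell',\DR B'\rangle-\langle B',\Delta\ell'\rangle+\langle B',\DR\ell'\rangle=\dU\ell
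\]
and of $i\hbar[\fd,\partial_v]=i\hbar\,\partial_{\dU v-\Xi v}-i\hbar(\ell,\cdot)$. This gives the claim because $\dU v-\Xi v=\DR\dU\ell'$ on $O$. For $\ell$ linear in $y^+$ the relation follows from $\DR\Box=1$ on compactly supported sections, and for constant $\ell$ it is clear.

The operator $\cQ$ obeys \eqref{eqn:commutators} with $\ell\otimes\cdot$ in place of $\Lambda_\ell$. By (T2), (T3) and induction, $E_n$ commutes with $\partial_v$ and vanishes if one argument is affine.
\sk

{\em Step 2.} Let $F=F_1+F_2$ with $\supp F_1\cap J^-(\supp F_2)=\emptyset$. Split $B=B_1+B_2$, with $B_1$ supported outside $J^-(\supp F_2)$ and $B_2$ outside $J^+(\supp F_1)$. By (T1), the expression $r(F)=T(B\otimes e^{iF/\hbar})-T(B)\star\cS(F)$ satisfies
\[
r(F)=r(F_1)\star\cS(F_2)+\cS(F_1)\star r(F_2).
\]
The same rule holds for $\fd\cS(F)$. It also holds for $T((\Phi(F)-B)\otimes e^{iF/\hbar})$, since $\Phi-B$ is additive on disjoint supports. By induction, $E_n$ vanishes whenever its arguments fall into two such groups. Thus it is supported on the total diagonal.
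\sk

{\em Step 3.} By Step 1, $E_n$ has a Wick expansion. Its numerical distributions are built from those of $T$, their $\dU$-derivatives, $H$ and smooth functions. By (T5), their wave front sets on the diagonal satisfy $\sum_jk_j=0$ and $k\neq0$. The extra vertex $B$ does not change this. It is integrated against a smooth function, and its edges either all have the same time orientation or join coinciding points. Consequently the numerical distributions are derivatives of the delta distribution with coefficients that are smooth, also in the parameters. Therefore $E_n=(\hbar/i)^{n-1}T(\cA_n)$ for a unique multi-differential operator $\cA_n$, and \eqref{eqn:ward} holds to order $n$.
\sk

{\em Step 4.} A change of $\psi$ changes $B$ by $C_++C_-$, with $C_\pm$ supported outside $J^\mp(\supp F)$. It changes $\fd\cS(F)$ by $-\ih[T(C_-),\cS(F)]$, as one checks on linear fields. Both sides of \eqref{eqn:ward} then change by $\ih(T(C_+)\star\cS(F)+\cS(F)\star T(C_-))$. So $\cA_n$ is independent of $\psi$ and can be computed in an arbitrarily small region. It is therefore local and covariant.

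The terms involving $N_\varphi$ or the affine part of $S_0$ cancel in $E_n$ by (T2) and (T3). What remains depends on the family only through $A$ and, at most linearly, $\eta$. The classification of counterterms gives polynomiality. What remains also preserves the grading in (T2). For arguments of polynomial degrees $p_j$, the constant term of $\cA_n$ thus carries $\hbar^k$ with $2k=2+\sum_j(p_j-2)$. It vanishes unless all $p_j\geq2$, so $k\geq1$. These constant terms determine $\cA_n$ by the Wick expansion. Finally, $\Phi(F)$ is real for real $F$ because $\frac\hbar i\cS(F)^{-1}\star\nabla\cS(F)$ is self-adjoint.
\end{proof}

\subsection{Consistency condition}

We write $D\Phi_F$ for the derivative of $\Phi$ at $F$, and similarly for other maps.

\begin{propo}\label{propo:consistency}
Suppose that, outside a compact subset of $M$, the family $\bbA$ is pulled back from $M$. Take $B=\dU S_0+N_\varphi$ without cutoff. Then $D\Phi_F(\Phi(F))=0$.
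\end{propo}
\begin{proof}
Now $\fd$ acts on all of $\cW(\bbA)$. We first show $\fd^2=0$. We have $s_0^2=(B,\cdot)$. If $\ell$ is linear in $y^+$, then $\Box\xi=-B'$ gives
\begin{equation}\label{eqn:dsquare}
\fd^2\ell=(B,\ell)+\partial_\xi(S_0,\ell)=0.
\end{equation}
Applying $\fd$ once more shows that $\fd^2$ kills all central generators. It also kills the linear fields in the far past, where $\fd=\dU$ and $\varphi=0$. Every test section is the sum of one supported in the far past and one of the form $\Box v$. Hence $\fd^2=0$.

The Bianchi identity gives $s_0B=0$, and $B\otimes B=0$ since $B$ is odd. The linear term of \eqref{eqn:ward} thus yields $\nabla T(B)=\kappa$, where $\kappa:=\cA_1(B)$. As $B$ is quadratic, $\kappa$ is independent of the fields, so it is a two-form on $U$. We conclude that $\nabla^2=\ih\kappa$. Applying $\nabla$ to \eqref{eqn:ward}, and using that $\Phi(F)$ is odd, gives $D\Phi_F(\Phi(F))=\kappa$. Since $\nabla$ commutes with $\nabla^2$, the form $\kappa$ is closed.

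It remains to prove $\kappa=0$. It is the integral of a covariant polynomial of mass dimension four that does not involve the orientation. This polynomial is bilinear in $\eta$, of dimension one, or linear in $\varphi$, of dimension zero.

Since $\g$ is compact and semisimple, it has no invariant linear forms and its invariant bilinear forms are symmetric. Up to terms containing $F_A$, the $\eta\eta$-terms with two derivatives or one Riemann tensor are therefore symmetric, and they drop out of a two-form. The terms with $\varphi$ and one $F_A$ vanish because $\nabla^\mu\nabla^\nu F_{\mu\nu}=0=R^{\mu\nu}F_{\mu\nu}$. This leaves
\[
\kappa=\hbar\int_M t_1(F^{\mu\nu},\eta_\mu,\eta_\nu)+t_2(\varphi,F^{\mu\nu},F_{\mu\nu}),
\]
with universal trilinear forms $t_1,t_2$ on $\g$ that are symmetric in their last two arguments.

Take $\bbA=\sum_{j=1}^3u^j\alpha_j$ on Minkowski space, where $\alpha_2=Yx^1\dd x^1$ and $\alpha_3=Z\,\dd x^2$ near $\supp\alpha_1$ and $Y,Z\in\g$. Closedness of $\kappa$ at $u=0$ says that $\int x^1\,t_1((\dd\alpha_1)^{12},Y,Z)=0$ for all compactly supported $\alpha_1$. Hence $t_1=0$. Closedness now says that $\int t_2(\varphi,F^{\mu\nu},(\dd_A\eta)_{\mu\nu})=0$. At a point of $U$ the data $A,\eta,\varphi$ can be prescribed independently, so $t_2=0$.
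\end{proof}

\subsection{Solution of the master equation}

Consider formal series, completed by weight, of covariant polynomial densities in $\eta,\varphi,y,y^+$, the Riemann tensor, $F_A$ and their covariant derivatives. Assign {\em order} $1$ to $\bar c$ and $\bar c^+$, order $2$ to $a$ and $\eta$, order $3$ to $c$ and $\varphi$, and order $0$ to everything else. In each fixed degree, order and weight define the same completion.

Let $\cL$ be the space of such series of positive order, modulo covariant divergences. By integration by parts, an element of $\cL$ vanishes if its integral vanishes for all compactly supported $\eta,\varphi,y,y^+$. Every density of positive degree has positive order.

\begin{lem}\label{lem:poincare}
The complex $(\cL,s)$ is acyclic.
\end{lem}
\begin{proof}
The operator $\dU$ varies $A$ by $\eta$ and $\eta$ by $-\dd_A\varphi$, so it raises the order. By \eqref{eqn:X} and the form of $S$, no term of $s$ lowers the order. The order-preserving part $\bar s$ is
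\[
a\mapsto-\eta,\qquad c\mapsto-\varphi,\qquad\bar c\mapsto\pm\bar c^+,\qquad a^+\mapsto\pm J,\qquad c^+\mapsto\pm\delta_Aa^+.
\]
Let $h$ be the derivation that inverts the first three assignments. Then $\bar sh+h\bar s$ counts the factors $a,\eta,c,\varphi,\bar c,\bar c^+$, so $\bar s$ is acyclic in positive order. The lowest term of an $s$-cocycle can therefore be removed by subtracting a coboundary. Iteration converges by completeness.
\end{proof}

Since $\Phi$ is local and covariant, it acts on the elements of $\cL[[\hbar]]$ of degree zero and weight at least $3$.

\begin{theo}\label{theo:QME}
There is a real $V=V_0+\hbar V_1+\cdots\in\cL[[\hbar]]$ of degree zero and weight at least $3$ such that $\Phi(V)=0$.
\end{theo}
\begin{proof}
Any $A$ and any compactly supported $\eta,\varphi$ occur at a point of a family as in Proposition \ref{propo:consistency}. So $D\Phi_W(\Phi(W))=0$ holds in $\cL[[\hbar]]$ for every $W$. By \eqref{eqn:CME}, $\Phi(V_0)$ is divisible by $\hbar$.

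Suppose that $W\equiv V_0$ modulo $\hbar$ and $\Phi(W)\equiv\hbar^k\beta$ modulo $\hbar^{k+1}$, with $k\geq1$. Since $D\Phi_W\equiv s$ modulo $\hbar$, we get $s\beta=0$. Lemma \ref{lem:poincare} gives a real $\beta'\in\cL$ with $s\beta'=\beta$. Then $W-\hbar^k\beta'$ solves the equation to the next order, and $\hbar^k\beta'$ has weight at least $3$.
\end{proof}

We fix such a $V$, and a covariant density representing it, once and for all.


\section{Interacting algebras}\label{sec:interacting}

We now remove the cutoff from the interaction and turn Theorem \ref{theo:QME} into a differential. All constructions commute with isomorphisms of families and with pullback along maps $U'\to U$. The letter $F$ denotes a compactly supported even local functional of weight at least $3$.

\subsection{Adiabatic limit}

For $\psi\in C_c^\infty(M)$ put $R_\psi(F):=\cS(V(\psi))^{-1}\star\cS(V(\psi)+F)$. By \eqref{eqn:factor} it depends only on $\psi$ near $J^-(\supp F)$. Suppose that $\psi_1$ and $\psi_2$ agree near a compact causally convex set $C$. Write $\psi_2-\psi_1=k_++k_-$ with $k_\pm$ supported outside $J^\mp(C)$. As in \cite{BF}, equation \eqref{eqn:factor} gives
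\begin{equation}\label{eqn:adiabatic}
R_{\psi_2}(F)=\Ad\big(\cS(V(\psi_1+k_-))^{-1}\star\cS(V(\psi_1))\big)\,R_{\psi_1}(F)\qquad\text{for }\supp F\subseteq C.
\end{equation}

A {\em switch} is a real smooth function $\chi$ that equals $0$ in the past of one Cauchy surface and $1$ in the future of another. We put $M_\chi:=M\setminus J^-(\supp(1-\chi))$. Every compact set lies in some $M_\chi$. We define $R_\chi(F):=R_{\chi\psi}(F)$ for {\em large} $\psi$, meaning that $\psi=1$ on a sufficiently large compact set. The next lemma adapts an argument of Chilian and Fredenhagen \cite{CF}.

\begin{lem}\label{lem:generation}
Let $\chi,\vartheta$ be switches with $\supp\vartheta\subseteq M_\chi$, and let $K$ be compact. There are compact sets $C\subseteq\supp\vartheta$ and $K'$ such that $\cW(K)$ lies in the closed $\bbC[\hbar^{\pm1}]$-algebra generated by the $R_\chi(F)$ with $\supp F\subseteq C$ and the central generators supported in $K'$.
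\end{lem}
\begin{proof}
The set $K$ and the support of $\chi_-=\chi-\vartheta$ lie in a closed slab $I$ between two Cauchy surfaces. Put $u_\psi=\cS(V(\chi_-\psi))$. The element $u_\psi^{-1}\star u_{\tilde\psi}$ is supported arbitrarily close to $I\cap J^-(\supp\chi_-(\tilde\psi-\psi))$. For large $\psi,\tilde\psi$ this set is causally disjoint from $K$. Hence $\Ad(u_\psi)$ is independent of large $\psi$ on $\cW(K)$. It maps $\cW(K)$ into $\cW(K_1)$ for some compact $K_1$.

There is a compact $K_2\subseteq M_\vartheta$ such that every linear field supported near $K_1$ is the sum of a central generator and a linear field $\ell$ supported in $K_2$. For large $\psi$,
\[
R_\chi(-V(\vartheta\psi))^{-1}\star R_\chi(-V(\vartheta\psi)+\tau\hbar\ell)=R_{\chi_-}(\tau\hbar\ell)=u_\psi^{-1}\star\cS(\tau\hbar\ell)\star u_\psi,
\]
where the second equality is \eqref{eqn:factor}. Taking the coefficient of $\tau$ shows that the closed algebra contains $\Ad(u_\psi^{-1})\ell$. By density it contains $\Ad(u_\psi^{-1})\cW(K_1)\supseteq\cW(K)$.
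\end{proof}

Continuous homomorphisms and derivations are thus determined by their values on these generators.

\begin{propo}\label{propo:F}
There is a $\ast$-algebra $\fF(\bbA)$, together with series $R(F)$ in its extension by $\hbar^{-1}$, with the following properties.
\begin{itemize}
\item[(i)] Each switch $\chi$ gives an isomorphism $\fF(\bbA)\cong\cW(\bbA)$ that sends $R(F)$ to $R_\chi(F)$ for $\supp F\subseteq M_\chi$. The central generators do not depend on $\chi$.
\item[(ii)] For $M\subseteq N$ and a family $\bbA$ on $N$, there is a unique continuous $\ast$-homomorphism $\fF(\bbA|_M)\to\fF(\bbA)$ that preserves the $R(F)$ and the central generators.
\item[(iii)] These maps are functorial, and their images for causally disjoint subspacetimes commute.
\end{itemize}
\end{propo}
\begin{proof}
Let $\chi,\chi'$ be switches. For each compact causally convex $C\subseteq M_\chi\cap M_{\chi'}$, equation \eqref{eqn:adiabatic} gives a conjugation that sends $R_\chi(F)$ to $R_{\chi'}(F)$ for $\supp F\subseteq C$. By Lemma \ref{lem:generation}, these conjugations stabilize on each $\cW(K)$ as $C$ grows. By the same lemma, the limits satisfy the cocycle identity. Gluing along them gives $\fF(\bbA)$ and (i).

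For (ii), fix a switch $\chi$ on $M$. For compact causally convex $C\subseteq M_\chi$, choose a switch $\chi'$ on $N$ with $C\subseteq N_{\chi'}$. The inclusion of Wick algebras followed by \eqref{eqn:adiabatic} is a homomorphism $\fF(\bbA|_M)\to\fF(\bbA)$ that preserves $R(F)$ for $\supp F\subseteq C$. These maps stabilize as before. The limit is independent of $\chi$ by Lemma \ref{lem:generation}, so it preserves every $R(F)$.

Uniqueness gives functoriality. For causally disjoint supports, \eqref{eqn:factor} shows that $R(F_1)$ and $R(F_2)$ commute. Lemma \ref{lem:generation} then gives (iii).
\end{proof}

\subsection{The differential}

The functional $\Theta(F):=\Phi(V(\psi)+F)-\Phi(V(\psi))$ is supported in $\supp F$, and it is independent of the cutoffs once they are large.

\begin{theo}\label{theo:Q}
There is a unique continuous $\ast$-derivation $Q$ of $\fF(\bbA)$ of degree one that acts as $\fd$ on the central generators and satisfies
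\begin{equation}\label{eqn:Q}
Q\,R(F)=DR_F(\Theta(F)).
\end{equation}
It squares to zero and commutes with the maps of Proposition \ref{propo:F}(ii).
\end{theo}
\begin{proof}
On a central generator supported in $O$, the value of $\fd$ is given by a local formula that does not involve the cutoff. Uniqueness and naturality thus follow from Lemma \ref{lem:generation}.

For existence, fix a switch $\chi$ and a compact causally convex $C\subseteq M_\chi$. Put $W=V(\chi\psi)$ for large $\psi$, and define $\fd$ on a region $O\supseteq\supp\psi$. By Theorem \ref{theo:QME}, the density of $\Phi(W)$ is a divergence near $C$. Hence $\Phi(W)=\Phi_++\Phi_-$, with $\Phi_\pm$ supported outside $J^\mp(C)$. Put
\[
p=T(\Phi_+\otimes e^{iW/\hbar})\star\cS(W)^{-1}-T(B),\qquad q=\cS(W)^{-1}\star T(\Phi_-\otimes e^{iW/\hbar}).
\]
For $\supp F\subseteq C$, equations \eqref{eqn:ward} and \eqref{eqn:factor} give
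\[
\tfrac\hbar i\,\fd\cS(W+F)=p\star\cS(W+F)+\cS(W+F)\star q+T\big(\Theta(F)\otimes e^{i(W+F)/\hbar}\big).
\]
Combining this with the case $F=0$, we find that
\begin{equation}\label{eqn:Qlocal}
\fd+\ih[q,\cdot]
\end{equation}
satisfies \eqref{eqn:Q} for $\supp F\subseteq C$. The element $q$ is self-adjoint and has no negative powers of $\hbar$. By Lemma \ref{lem:generation}, the derivations \eqref{eqn:Qlocal} stabilize on each $\cW(K)$ as $C$ and $O$ grow. Their limit is $Q$.

The derivation $Q^2$ kills the central generators by \eqref{eqn:dsquare}. Moreover $Q^2R(F)=DR_F(D\Theta_F(\Theta(F)))$. The functional $D\Theta_F(\Theta(F))$ depends on the family only near $\supp F$, so we may assume that Proposition \ref{propo:consistency} applies. Subtract its identities for $W+F$ and for $W$. Since $\Phi(W)$ is supported away from $\supp F$, the result is $D\Theta_F(\Theta(F))=0$. Thus $Q^2=0$.
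\end{proof}

\subsection{Classical limit}

For a local functional $Z$ let $Z_\ia:=\frac\hbar iDR_0(Z)\in\fF(\bbA)$ be the corresponding interacting field.

\begin{propo}\label{propo:m}
There is an isomorphism of differential graded algebras
\[
m:(\cO(\bbA),s)\longrightarrow(\fF(\bbA)/\hbar,Q),
\]
natural in $M$, with $m(Z)=Z_\ia$ for all local $Z$. With respect to a switch it is an admissible substitution $y\mapsto y+(\text{terms of higher weight})$.
\end{propo}
\begin{proof}
Fix $\chi$ and solve the equations
\[
y_\chi=y-\DR\,V_0(\chi)'(y_\chi),\qquad Y=y_\chi-\DA\big(V_0'(Y)-V_0(\chi)'(y_\chi)\big)
\]
by iteration in the weight. The Green operators act on sections supported in $\supp\chi$ and $J^-(\supp(1-\chi))$, respectively. So all coefficients of $Y$ are admissible, and $m_\chi(w):=w(Y,y^+)$ is an automorphism of $\cO(\bbA)$. We have $\Box Y+V_0'(Y)=\Box y$, and $Y=y_\chi$ on $M_\chi$. By (T6), $m_\chi(Z)=Z_\ia$ for $\supp Z\subseteq M_\chi$.

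For two switches, the resulting maps into $\fF(\bbA)/\hbar$ agree on antifields, on the functionals $\langle v,\Box y+V_0'(y)\rangle$, and on linear fields in the far future. By induction on the weight these generate a dense subalgebra. Hence $m$ is independent of $\chi$, and $m(Z)=Z_\ia$ for all $Z$. This implies naturality. Finally, \eqref{eqn:Q} gives $Q(Z_\ia)=(D\Theta_0Z)_\ia$, and $D\Theta_0\equiv s$ modulo $\hbar$.
\end{proof}

\begin{cor}\label{cor:timeslice}
If $M\subseteq N$ is Cauchy and $\bbA$ is on-shell, then $\fF(\bbA|_M)\to\fF(\bbA)$ is a quasi-isomorphism.
\end{cor}
\begin{proof}
Both complexes are topologically free over $\bbC[[\hbar]]$, so it suffices to treat $\cO(\bbA|_M)\to\cO(\bbA)$. Since $J=0$, the only part of $s$ that lowers the weight is the Koszul differential $y^+\mapsto\pm\Box y$. By completeness it suffices to treat this differential.

Take a switch $\theta$ on $M$ and extend it to $N$ by $0$ and $1$. On either spacetime, $\DR\theta+\DA(1-\theta)$ is an admissible homotopy from the identity to $(y,y^+)\mapsto(\Pi y,0)$, where
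\begin{equation}\label{eqn:Pi}
\Pi:=\Delta\,[\Box,\theta].
\end{equation}
Since $[\Box,\theta]$ is supported in $M$, the same formula maps configurations on $M$ to configurations on $N$. This map is homotopy inverse to restriction, and Remark \ref{rem:homotopy} applies.
\end{proof}


\section{Flat sections}\label{sec:flat}

We next produce $Q$-cocycles that are defined on all families at once. The homotopy of Lemma \ref{lem:poincare} turns a variation of the background into a field. We therefore need microlocal control of derivatives with respect to the background, which we denote by $D$. Fix $M$ and a principal bundle $P$.

\begin{defi}\label{defi:universal}
A {\em universal section} is a formal power series in $(\eta,\varphi,y,y^+)$ whose kernels $w_n(A)$ are gauge-covariant functions of a connection $A$ on $P$, subject to the following condition. For each $r\geq0$ the derivative $D^rw_n(A)$ exists as a kernel in $r$ further variables, is supported in a compact set independent of $A$, and is microcausal in all its variables on every smooth family $(A_u)$. We write $\cU(P)$ for the algebra of universal sections. A {\em gauge-invariant microcausal functional} is a universal section that depends only on $A$.
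\end{defi}

A universal section has a value in $\cO(\bbA)$ for each family $\bbA$, and these values determine it. The differential $s$ acts on $\cU(P)$. By gauge covariance, this action is compatible with evaluation.

\begin{ex}\label{ex:wilson}
Compactly supported gauge-invariant local functionals are microcausal. For non-local examples, fix a splitting $M=\bbR\times\Sigma$ with $\partial_t$ timelike \cite{BernalSanchez}. Let $\gamma_1,\dots,\gamma_k$ be piecewise smooth loops with a common base point, and let $\gamma_j^\tau$ be their time translates. For a smooth conjugation-invariant function $\omega$ on $G^k$ and $f\in C_c^\infty(\bbR)$, put
\[
w(A)=\int f(\tau)\,\omega\big(\mathrm{hol}_A(\gamma_1^\tau),\dots,\mathrm{hol}_A(\gamma_k^\tau)\big)\,\dd\tau.
\]
The kernel of $D^rw(A_u)$ is a measure. So are all its iterated derivatives in $u$ and along the diagonal time translation, by integration by parts in $\tau$. Its wave front set therefore lies in $\{\rho=0,\ \sum_jk_j(\partial_t)=0\}$, and $w$ is microcausal.

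These functionals separate gauge orbits. Indeed, if every finite tuple of holonomies of $A$ is conjugate to that of $A'$, then compactness of $G$ gives a single conjugation that works for all loops.
\end{ex}

Fix a switch $\theta=\theta(t)$. For an $\ad P$-valued one-form $\alpha$ put
\[
\xi(\alpha):=-\DR(D_\alpha S_0)(\theta)'-\DA(D_\alpha S_0)(1-\theta)',
\]
and let $\Xi(\alpha)y$ be its linear part. The map $\xi$ and all its derivatives with respect to $A$ are admissible. The following is proved in Appendix \ref{app:hadamard}.

\begin{propo}\label{propo:hadamard}
There is a gauge-covariant assignment $A\mapsto H_A$ that gives a Hadamard function on every family and has the following property. The map
\[
\alpha\longmapsto e(\alpha):=\Xi(\alpha)H_A+H_A\Xi(\alpha)^T-D_\alpha H_A
\]
and all its derivatives with respect to $A$ are admissible maps with two outputs.
\end{propo}

We use $H_A$ and the switch $\theta$ to evaluate elements of $\cU(P)[[\hbar]]$ in $\fF(\bbA)$.

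\begin{propo}\label{propo:closure}
The product $\star$ and the differential $Q$ preserve $\cU(P)[[\hbar]]$, and $m$ restricts to an automorphism of $\cU(P)$.
\end{propo}
\begin{proof}
As in \eqref{eqn:fd}, the operator
\[
\fD_\alpha=D_\alpha+\partial_{\xi(\alpha)}+\tfrac\hbar2\langle e(\alpha),\partial_y^2\rangle
\]
is a derivation of $\star$. By Proposition \ref{propo:hadamard} and Lemma \ref{lem:admissible}, the operator $\fD-D$ and all its derivatives preserve microcausality. So we may replace $D^r$ by $\fD^r$ in Definition \ref{defi:universal}. The product $\star$ preserves microcausality also in variables that are not contracted. The Leibniz rule now shows that it preserves $\cU(P)[[\hbar]]$.

On a region $O$ and for large $\psi$ we have
\[
\xi(\alpha)=-\DR(D_\alpha S_0)(\psi)'+\Delta\,C_\alpha',\qquad C_\alpha:=(D_\alpha S_0)((1-\theta)\psi).
\]
Thus $\fD_\alpha-\ih[T(C_\alpha),\cdot]$ is the one-form component of $\fd$ along the curve $A+u\alpha$. Consider time-ordered products of covariant polynomial densities with fixed cutoffs. By \eqref{eqn:ward}, applying $\fD_\alpha$ to one of them gives a finite sum of $\star$-products of expressions of the same kind, with $\alpha$ as an additional coefficient. By (T5) these are microcausal in all variables, including $\alpha$. Induction shows that all such time-ordered products are universal sections.

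The cutoffs in \eqref{eqn:Qlocal} can be chosen independently of the family, so $q\in\cU(P)[[\hbar]]$. The operator $\fd$ consists of $\fD_\eta-\ih[T(C_\eta),\cdot]$, the variation of $\eta$ by $-\dd_A\varphi$, the operator $(S_0,\cdot)$, and the admissible shift by $-\DR N_\varphi(\psi)'$. Each of these preserves universal sections, and hence so does $Q$.

Finally, the coefficients of $m^{\pm1}$ and their derivatives with respect to $A$ are composites of multi-differential operators and Green operators with the supports found in Proposition \ref{propo:m}. They are therefore admissible.
\end{proof}

Let $\mathcal K(P)\subseteq\cU(P)$ consist of the sections that depend only on $A,a^+,c^+$, with the differential $a^+\mapsto\pm J$, $c^+\mapsto\pm\delta_Aa^+$. This is the gauge-invariant Koszul-Tate algebra of the Yang-Mills equation. Its degree zero part consists of the gauge-invariant microcausal functionals.

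\begin{theo}\label{theo:fedosov}
The differential graded algebra $(\cU(P)[[\hbar]],\star,Q)$ reduces modulo $\hbar$ to an algebra quasi-isomorphic to $\mathcal K(P)$. For every gauge-invariant microcausal functional $f$, it contains a cocycle of degree zero that reduces to $m(f(A+a))$, where $f(A+a)$ denotes the Taylor series.
\end{theo}
\begin{proof}
The reduction is isomorphic to $(\cU(P),s)$ by $m$. The quotient of this complex by the ideal of positive order is $\mathcal K(P)$. The homotopy $h$ only renames variables, so it acts on $\cU(P)$. The proof of Lemma \ref{lem:poincare} thus shows that the ideal is acyclic. This proves the first claim and gives $H^1(\cU(P),s)=0$.

By \eqref{eqn:X} and gauge invariance, $s\,f(A+a)=0$. Start with $w=m(f(A+a))$. If $Qw\equiv\hbar^k\beta$ modulo $\hbar^{k+1}$, then $\beta$ is a classical cocycle of degree one. Subtracting $\hbar^k$ times a primitive of $\beta$ improves $w$ by one order, and we iterate.
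\end{proof}


\section{Quantization of the Yang-Mills stack}\label{sec:main}

We now restrict to solutions and pass to cohomology. What has to be shown is that no observable becomes $\hbar$-torsion, and that the classical limit of an observable is determined by a function on the stack.

\subsection{Cohomology at regular solutions}

For a one-form $v$, let $\widehat v$ be the configuration with $a=v$ and $c=\bar c=b=a^+=c^+=0$. The condition $b=0$ fixes $\bar c^+$.

\begin{propo}\label{propo:cohomology}
Let $\bbA$ be a regular family.
\begin{itemize}
\item[(i)] $H^k(\cO(\bbA),s)=0$ for $k<0$.
\item[(ii)] Each non-zero class in $H^0(\cO(\bbA),s)$ has a representative $w$ with the following property. For some $u\in U$ and some linearized solution $v$ at $A_u$, the term of lowest polynomial degree in $w|_u$ does not vanish at $\widehat v$.
\item[(iii)] $H^0(\fF(\bbA),Q)$ has no $\hbar$-torsion and is $\hbar$-adically separated.
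\end{itemize}
\end{propo}
\begin{proof}
Filter $\cO(\bbA)$ by the polynomial degree in $(y,y^+)$ plus twice the form degree. Since $J=0$, the leading part of $s$ is its linearization at $\eta=\varphi=0$. Replace $\bar c^+$ by $b$ and shift $a^+$ by a multiple of $\dd_A\bar c$, which undoes the gauge fixing. The linear complex of fields becomes the sum of the contractible pair $(\bar c,b)$ and
\begin{equation}\label{eqn:complex}
\Omega^0(M,\ad P)\xrightarrow{\ \dd_A\ }\Omega^1(M,\ad P)\xrightarrow{\ L\ }\Omega^1(M,\ad P)\xrightarrow{\ \delta_A\ }\Omega^0(M,\ad P),
\end{equation}
with coordinates $c,a,a^+,c^+$. By Proposition \ref{propo:retract} it retracts admissibly onto $\Omega^0\to\ker L$. Polynomials on this subcomplex have non-negative degree.

By Remark \ref{rem:homotopy}, a cocycle of the leading differential is therefore exact if its degree is negative. In degree zero it is exact unless its part of form degree zero is non-zero on some $\widehat v$ with $Lv=0$. Removing exact leading terms successively proves (i) and (ii).

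For (iii), suppose that $Qx=\hbar^kw$ with $x$ of degree $-1$. Applying (i) $k$ times, we can change $x$ by a coboundary so that it is divisible by $\hbar^k$. Then $w$ is exact, which excludes torsion. Next suppose $w\equiv Qx_k$ modulo $\hbar^k$ for all $k$. The same argument lets us arrange $x_{k+1}\equiv x_k$ modulo $\hbar^k$, so $w=Q(\lim x_k)$.
\end{proof}

\subsection{The quantum field theory}

For a single solution $A$, the algebra $H^0(\fF(A))$ is the BRST cohomology of perturbative Yang-Mills theory around $A$. An observable of our theory is a choice of such a class at every solution, parallel along every family.

\begin{defi}\label{defi:A}
An element $z$ of $\fA(M)$ assigns to each regular solution $A$, on any principal $G$-bundle over $M$, a class $z_A\in H^0(\fF(A))$, subject to two conditions.
\begin{itemize}
\item[(a)] The assignment is compatible with isomorphisms of solutions.
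\item[(b)] For each regular family $\bbA$, some cocycle in $\fF(\bbA)$ restricts at every $u\in U$ to a representative of $z_{A_u}$.
\end{itemize}
The {\em symbol} $\sigma(z)(A)\in\bbC$ is the term of weight zero in a representative of $z_A$.
\end{defi}

The symbol is well defined: changes of switch preserve the term of weight zero, and coboundaries have none because $J=0$.

We recall the Peierls bracket. Suppose the differentials of two functions $f_1,f_2$ at $A$ are given on linearized solutions by microcausal currents $j_1,j_2$ with $\delta_Aj_i=0$. Then $\Delta j_i$ is a smooth linearized solution, and
\[
\{f_1,f_2\}(A):=\langle j_1,\Delta j_2\rangle
\]
does not depend on the choice of currents. This is the Poisson bracket of the covariant symplectic form \cite{Zuckerman,Khavkine}.

\begin{theo}\label{theo:main}
Let $G$ be a compact Lie group with semisimple Lie algebra, with any invariant inner product.
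\begin{itemize}
\item[(i)] $\fA$ is a functor from $\Loc$ to unital $\ast$-algebras over $\bbC[[\hbar]]$. The images of causally disjoint subspacetimes commute, and Cauchy morphisms induce isomorphisms.
\item[(ii)] The symbol is a natural $\ast$-homomorphism $\sigma:\fA(M)\to C^\infty(\GSol^\reg(M))$ with kernel $\hbar\,\fA(M)$. If $\cP(M)$ denotes its image, then $\fA(M)\cong\cP(M)[[\hbar]]$ as a $\bbC[[\hbar]]$-module.
\item[(iii)] The Peierls bracket is defined on $\cP(M)$ and makes it a Poisson algebra, and
\[
\sigma\big(\tfrac1{i\hbar}[z_1,z_2]\big)=\{\sigma(z_1),\sigma(z_2)\}.
\]
\item[(iv)] $\cP(M)$ contains every function that is given on each isomorphism class of bundles by a gauge-invariant microcausal functional. In particular, it separates isomorphism classes of regular solutions.
\end{itemize}
\end{theo}
\begin{proof}
(i) For $M\subseteq N$ and $z\in\fA(M)$, assign to a regular solution $A$ on $N$ the image of $z_{A|_M}$. This makes sense by Lemma \ref{lem:classical}(ii). Functoriality and Einstein causality follow from Proposition \ref{propo:F} and Theorem \ref{theo:Q}.

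Let the morphism be Cauchy. By Lemma \ref{lem:classical} and Corollary \ref{cor:timeslice}, it induces a bijection between the assignments satisfying (a). We must show that (b) on $N$ implies (b) on $M$. Let $\bbA$ be a regular family on $M$. After an isomorphism, its components along $M$ extend to regular solutions on $N$. Multiply its components along $U$ by a function that equals $1$ on an open time slab $M'\subseteq M$ and vanishes outside a larger slab. This gives a regular family $\bbA'$ on $N$ that agrees with $\bbA$ on $M'$. The maps
\[
\fF(\bbA)\longleftarrow\fF(\bbA|_{M'})\longrightarrow\fF(\bbA')
\]
are quasi-isomorphisms and commute with restriction to points of $U$. They transport the required cocycle from $\bbA'$ to $\bbA$.
\sk

(ii) The term of weight zero of a cocycle in (b) is a smooth function on $U$. Hence $\sigma(z)$ is smooth, and $\sigma$ is clearly a natural $\ast$-homomorphism that kills $\hbar\,\fA(M)$.

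Suppose that $\sigma(z)=0$. Let $\bbA$ be a regular family and let $w\in\cO(\bbA)$ be the classical limit, under $m^{-1}$, of a cocycle as in (b). We claim that $w$ is exact. Otherwise, take a representative and $u,v$ as in Proposition \ref{propo:cohomology}(ii). Let $w_n$ be the lowest term of $w|_u$, of polynomial degree $n$. By Lemma \ref{lem:classical}(iii) there is a curve $A'_r$ of regular solutions with $A'_0=A_u$ and tangent $v$. Regard it as a family without component along $r$, and let $w'$ be the classical limit of a cocycle representing $z$ on it.

Evaluate functionals over this curve at the configuration $\widehat{A'_\tau-A'_r}$, and expand formally in $(r,\tau)$. This evaluation intertwines $s$ with the exterior derivative in $r$. Indeed, at this configuration $s$ varies $a$ by $-\eta$, which is its $r$-differential. The variations of $c,\bar c,b,c^+$ vanish. The variation of $a^+$ is the Yang-Mills equation for $A'_\tau$, so it vanishes too.

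The evaluation $E(r,\tau)$ of $w'$ is thus independent of $r$. Therefore $E(0,\tau)=E(\tau,\tau)$, which is the Taylor series of $\sigma(z)(A'_\tau)=0$. On the other hand, $w'|_0$ and $w|_u$ differ by a coboundary, which evaluates to zero. So $E(0,\tau)=\tau^nw_n(\widehat v)+O(\tau^{n+1})\neq0$, a contradiction.

By the claim, $z$ is represented on every regular family by $\hbar$ times a cocycle. In particular $z_A=\hbar z'_A$, and $z'_A$ is unique by Proposition \ref{propo:cohomology}(iii). Uniqueness shows that $z'$ satisfies (a) and (b). Hence $\ker\sigma=\hbar\,\fA(M)$.

By the same proposition, $\fA(M)$ is torsion-free and separated. It is complete, because a series $\sum\hbar^kz_k$ is represented on each family by the corresponding series of cocycles. Any linear section of $\sigma$ therefore induces an isomorphism $\cP(M)[[\hbar]]\cong\fA(M)$.
\sk

(iii) At a solution $A$, the linear term of the classical limit of a representative of $z_A$ has the form $\langle j,a\rangle+\langle j',b\rangle$, with $j$ and $j'$ microcausal. The second summand can be removed by subtracting a coboundary, and the cocycle condition gives $\delta_Aj=0$. To first order in $\tau$, the identity $E(0,\tau)=E(\tau,\tau)$ says that the derivative of $\sigma(z)$ along a linearized solution $v$ is $\langle j,v\rangle$.

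The map $m$ changes this linear term only by antifields. The coefficient of $\hbar$ in the constant term of the commutator of two such representatives is thus $i\langle j_1,\Delta j_2\rangle$. All commutators of cocycles are divisible by $\hbar$, so $\frac1{i\hbar}[z_1,z_2]\in\fA(M)$. This proves the formula, and the Poisson identities follow from it.
\sk

(iv) Evaluate the cocycles of Theorem \ref{theo:fedosov} on regular families, choosing one bundle in each isomorphism class. They define an element of $\fA(M)$ with symbol $f$. Constant functionals distinguish non-isomorphic bundles, and Example \ref{ex:wilson} separates the gauge orbits on a fixed bundle.
\end{proof}

\begin{rem}
The theory contains locally covariant composite fields. Let $\mathsf O$ be a gauge-invariant covariant polynomial tensor, such as the stress tensor, and let $f$ be a test tensor. Lemma \ref{lem:poincare} also holds for densities that are linear in $f$, and $(D\Theta_0)^2=0$. Hence $\int f\cdot\mathsf O(A+a)$ has a local covariant correction $\mathsf O_\hbar(f)$ in the kernel of $D\Theta_0$. The cocycles $\mathsf O_\hbar(f)_\ia$ define elements of $\fA(M)$ that are natural in $M$ and have symbol $\int f\cdot\mathsf O(A)$.
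\end{rem}

\begin{rem}
The map $z\mapsto z_A$ is a homomorphism to perturbative Yang-Mills theory around $A$. Our construction is non-perturbative in the coupling constant $e_0$ in the sense intended in \cite{BSS}. Each order in $\hbar$ is an exact function of the classical field, including canonically normalized fields of size $1/e_0$ on non-trivial bundles. We make no claim about convergence in $\hbar$ or about the existence of positive states.
\end{rem}

\begin{rem}
If the Cauchy surfaces are non-compact, Theorem \ref{theo:main} covers the whole stack, including flat and reducible connections. If they are compact, it omits the solutions with continuous symmetries, where the solution space has conical singularities \cite{Arms}. Theorem \ref{theo:fedosov} has no such restriction, so the observables in Theorem \ref{theo:main}(iv) extend across these points as cocycles. We have not proved that the cohomology there is free of $\hbar$-torsion or that it is detected by symbols.
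\end{rem}


\appendix

\section{A gauge-covariant Hadamard function}\label{app:hadamard}

We prove Proposition \ref{propo:hadamard}. Choose a real function $f$ on $\bbR$ with $f(-\infty)=0$ and $f(\tau)+f(-\tau)=1$, such that $f'$ has a smooth compactly supported Fourier transform. Let $f_\pm$ be the two operators $f(\pm i\nabla_t^A)$, so that $f_++f_-=1$.

In temporal gauge they are convolutions in $t$ with compactly supported distributions that are smooth away from $0$. Their wave front sets consist of pairs of non-zero covectors, which either lie over the same point and are opposite, or both annihilate $\partial_t$. Covectors of the second kind are spacelike. Hence $f_\pm$ is admissible. We choose the labels so that $f_\pm$ is microlocally smoothing on $\Vb_\mp\setminus0$.

With the projection $\Pi$ onto solutions from \eqref{eqn:Pi}, put
\[
H^0:=i\,\Pi f_+\Delta,\qquad H_A:=\tfrac i2\Delta+\tfrac12\big(H^0+(H^0)^T\big).
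\]
These are gauge-covariant bisolutions, and $H^0$ obeys the Hadamard wave front bound. The difference $H_A-H^0=\frac12(i\Pi f_-\Delta+(H^0)^T)$ is antisymmetric and obeys the transposed bound, so it is smooth. Thus $H_A$ is a Hadamard function.
\sk

For a kernel $K$ put $\fD_\alpha K=D_\alpha K-\Xi(\alpha)K-K\Xi(\alpha)^T$. Since $\Box\,\Xi(\alpha)=-D_\alpha\Box$, this operation preserves bisolutions. We have $\fD_\alpha\Delta=0$ and $e(\alpha)=-\fD_\alpha H_A$. As $\Xi$ and its derivatives are admissible, it suffices to prove that
\begin{equation}\label{eqn:Kr}
K_r:=\fD^r(\Pi f_+\Delta)=-\fD^r(\Pi f_-\Delta),\qquad r\geq1,
\end{equation}
is admissible as a map with inputs $\alpha_1,\dots,\alpha_r$ and two outputs. The equality holds because $\Pi\Delta=\Delta$.

Let $\epsilon(\alpha)$ solve $\nabla_t^A\epsilon=\alpha(\partial_t)$. We obtain it by integrating $\theta\alpha(\partial_t)$ forwards and $(1-\theta)\alpha(\partial_t)$ backwards in time. The map $\epsilon$ and its derivatives with respect to $A$ are admissible, for the same reason as $f_\pm$. Gauge covariance gives $D_\alpha f_\pm=[f_\pm,\ad\,\epsilon(\alpha)]$. Moreover $\fD_\alpha(Z\Delta)=(D_\alpha Z-[\Xi(\alpha),Z])\Delta$ for any admissible operator $Z$.

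Each of the two expressions in \eqref{eqn:Kr} is therefore a finite sum of operators $B_1f_\pm B_2$. Here $B_1$ and $B_2$ are composites of Green operators and differential operators, whose coefficients are admissible functions of the $\alpha_j$. When both outputs lie in a compact set, all integrations run over compact sets. This gives the support condition and allows us to insert cutoffs. Then $B_1$, $B_2$ and their transposes are admissible maps of their argument and the $\alpha_j$.
\sk

Let $(\rho,k,k',\zeta)\in\WF(K_r)$ with $\zeta\in\Vb_+^{\,r}$. Since $K_r$ is a bisolution, $k$ and $k'$ are null or zero. Suppose that $k'\in\Vb_+\setminus0$. Then the output covector of $B_2$ lies in $\Vb_-\setminus0$, where $f_+$ is smoothing. This contradicts the first expression in \eqref{eqn:Kr}. Hence $k'\in\Vb_-$. The transposed argument, applied to the second expression, gives $k\in\Vb_-$.

If $k'=0$, admissibility of $B_1f_\pm B_2$ as a map with one output gives $k\neq0$. So $(k,k')\neq0$ in all cases. The same reasoning applies with the two cones exchanged. If $\zeta$ were zero, both versions would apply and force $k=k'=0$, which is impossible. Thus $K_r$ is admissible. \qed


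\section{The linearized complex}\label{app:linear}

Fix a regular family and a splitting $M=\bbR\times\Sigma$. A slab is a set on which $t$ ranges over a bounded interval.

\begin{lem}\label{lem:K}
The operator $\delta_A:\Omega^1(M,\ad P)\to\Omega^0(M,\ad P)$ has an admissible right inverse $K$ that maps sections supported in a given slab to sections supported in a larger slab.
\end{lem}
\begin{proof}
It suffices to find a continuous right inverse $K_1$ on smooth sections that is smooth in $u$ and has the required support properties. Indeed, $\delta_A$ has surjective symbol, so it has a pseudodifferential right parametrix $K_0$ supported near the diagonal. Then $K=K_0+K_1(1-\delta_AK_0)$ differs from $K_0$ by a smooth kernel. In temporal gauge and in terms of densities, we have to solve
\[
\partial_tj^0+\mathrm{div}_{A_t}\vec j=f.
\]

Let $\Sigma$ be non-compact. We take $j^0=0$ and treat $t$ as a parameter. Let $C'\subseteq C$ be coordinate cubes and let $f$ be supported in $C$. In a frame parallel along $x^1$, write $f=\partial_1j^1+\omega(x^1)\int f\,\dd x^1$, where $\omega$ has integral one and is supported in the first edge of $C'$. Repeat this in the other two directions. We obtain $f=\mathrm{div}\,\vec j+f'$, with $\vec j$ supported in $C$ and $f'$ in $C'$.

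Now take a locally finite cover of $\Sigma$ by cubes. Join each cube to infinity by a chain of overlapping cubes, in such a way that all chains together are locally finite. This is possible because $\Sigma$ has an exhaustion by compact sets whose complements have no relatively compact components. Decompose $f$ by a partition of unity and move each piece along its chain. The locally finite sum of the resulting currents defines $K_1f$.

Let $\Sigma$ be compact. By a partition of unity in $t$, we may assume that $f$ is supported in $I\times\Sigma$ for a bounded open interval $I$. Take a non-zero $\omega\in C_c^\infty(I)$ with $\omega\geq0$. Using a fixed Riemannian metric on $\Sigma$, put
\[
\mathcal E=\int\omega(t)\,\mathrm{div}_{A_t}\mathrm{grad}_{A_t}\,\dd t.
\]
This operator is elliptic and self-adjoint. An element of its kernel gives a parallel section on a slab, so it vanishes by Lemma \ref{lem:classical}(ii). Thus $\mathcal E$ is invertible, and we put
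\[
\vec j=\omega\,\mathrm{grad}_{A_t}\mathcal E^{-1}\int f\,\dd t,\qquad j^0=\int_{-\infty}^t\big(f-\mathrm{div}\,\vec j\,\big)\,\dd t'.
\]
Both are supported in $I\times\Sigma$.
\end{proof}

\begin{propo}\label{propo:retract}
The complex \eqref{eqn:complex} retracts onto $\Omega^0\to\ker L$ by an admissible homotopy.
\end{propo}
\begin{proof}
Fix a switch $\theta=\theta(t)$. For a one-form $j$ put
\[
j_0=(1-K\delta_A)j,\qquad j_+=\theta j_0-K[\delta_A,\theta]j_0,\qquad j_-=j_0-j_+,\qquad kj=\DR j_++\DA j_-.
\]
The currents $j_\pm$ are conserved, with past compact and future compact support respectively. So $k$ is admissible. On-shell we have $\delta_AL=0$, so $\delta_A$ intertwines the Green operators of $\Box$ and of $-\delta_A\dd_A$. Hence $\delta_Akj=0$ and $Lkj=\Box kj=j_0$. We thus have $Lk+K\delta_A=1$ and $\delta_AK=1$. The pair $(k,K)$ is a homotopy from the identity to the projection $(1,\,1-kL,\,0,\,0)$.
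\end{proof}


\section{The classical Cauchy problem}\label{app:cauchy}

We prove Lemma \ref{lem:classical}. Every smooth spacelike Cauchy surface $\Sigma$ is a level set of a splitting \cite{BernalSanchez}. We use the theorem of Chru\'sciel and Shatah \cite{CS}: for compact $G$ and in dimension four, smooth data $(A^\Sigma,E)$ on $\Sigma$ with $\delta_{A^\Sigma}E=0$ have a unique global smooth solution in temporal gauge.

This solution depends smoothly on parameters. In temporal gauge the connection and its curvature satisfy a semilinear symmetric hyperbolic system. By Cauchy stability, the solutions depend continuously on $u$ in every $C^k$-norm on compact sets. Their difference quotients in $u$ solve linear symmetric hyperbolic systems with convergent coefficients and data, so they converge. Induction gives all higher derivatives.
\sk

(i) Choose $\Sigma$ in the smaller spacetime $M$. It is also a Cauchy surface of $N$. Solving on $N$ with the data of a family of solutions on $M$ gives a smooth family on $N$. By uniqueness in a temporal gauge on $M$, its restriction is isomorphic to the given one. Next consider an isomorphism between the restrictions of two families on $N$. Its value on $\Sigma$ extends by parallel transport in time, and uniqueness shows that the extension is an isomorphism on $N$. Isomorphisms of connections on a connected manifold are determined at one point, so restriction is fully faithful.
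\sk

(ii) A morphism whose source has compact Cauchy surfaces is Cauchy \cite[Appendix A]{FV}. So it suffices to consider Cauchy morphisms. These preserve the Cauchy surface, and by (i) they preserve the one-parameter groups of automorphisms of a solution. Such groups correspond to parallel sections of $\ad P$.
\sk

(iii) After a gauge transformation we may assume that the linearized solution is in temporal gauge. Let $(v,w)$ be its data. It suffices to find a curve of constrained data with this tangent.

If $\Sigma$ is non-compact, put $A_r=A^\Sigma+rv$. Let $K_r$ be the right inverse of $\delta_{A_r}$ on $\Sigma$ from the proof of Lemma \ref{lem:K}. Then $E_r=(1-K_r\delta_{A_r})(E+rw)$ satisfies the constraint and equals $E+rw+O(r^2)$.

If $\Sigma$ is compact, we argue as in \cite{Moncrief}. Let $\mathcal G$ be the linearized constraint. Up to signs its adjoint is $\mathcal G^\ast\epsilon=([E,\epsilon],\dd_{A^\Sigma}\epsilon)$. An element of $\ker\mathcal G^\ast$ generates automorphisms of the data, hence of the solution, so it vanishes. The elliptic operator $\mathcal G\mathcal G^\ast$ is therefore invertible. The implicit function theorem and elliptic regularity give a smooth $\epsilon_r=O(r^2)$ such that $(A^\Sigma,E)+r(v,w)+\mathcal G^\ast\epsilon_r$ satisfies the constraint. The resulting solutions are regular for small $r$, because invertibility of $\mathcal G\mathcal G^\ast$ is an open condition. \qed


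\begin{thebibliography}{99}\small

\bibitem{Arms} J.~M.~Arms, The structure of the solution set for the Yang-Mills equations, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 90} (1981).

\bibitem{BaulieuSinger} L.~Baulieu and I.~M.~Singer, Topological Yang-Mills symmetry, Nucl.\ Phys.\ B Proc.\ Suppl.\ {\bf 5} (1988).

\bibitem{BBS} M.~Benini, S.~Bruinsma and A.~Schenkel, Linear Yang-Mills theory as a homotopy AQFT, Commun.\ Math.\ Phys.\ {\bf 378} (2020).

\bibitem{BPS} M.~Benini, J.~P.~Pridham and A.~Schenkel, Quantization of derived cotangent stacks and gauge theory on directed graphs, arXiv:2201.10225.

\bibitem{BSS} M.~Benini, A.~Schenkel and U.~Schreiber, The stack of Yang-Mills fields on Lorentzian manifolds, Commun.\ Math.\ Phys.\ {\bf 359} (2018).

\bibitem{BernalSanchez} A.~N.~Bernal and M.~S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett.\ Math.\ Phys.\ {\bf 77} (2006).

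\bibitem{BD} F.~Brennecke and M.~D\"utsch, Removal of violations of the master Ward identity in perturbative QFT, Rev.\ Math.\ Phys.\ {\bf 20} (2008).

\bibitem{BF} R.~Brunetti and K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, Commun.\ Math.\ Phys.\ {\bf 208} (2000).

\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, The generally covariant locality principle, Commun.\ Math.\ Phys.\ {\bf 237} (2003).

\bibitem{CMW} A.~S.~Cattaneo, N.~Moshayedi and K.~Wernli, Globalization for perturbative quantization of nonlinear split AKSZ sigma models on manifolds with boundary, arXiv:1807.11782.

\bibitem{CF} B.~Chilian and K.~Fredenhagen, The time slice axiom in perturbative quantum field theory on globally hyperbolic spacetimes, Commun.\ Math.\ Phys.\ {\bf 287} (2009).

\bibitem{CS} P.~T.~Chru\'sciel and J.~Shatah, Global existence of solutions of the Yang-Mills equations on globally hyperbolic four dimensional Lorentzian manifolds, Asian J.\ Math.\ {\bf 1} (1997).

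\bibitem{Collini} G.~Collini, Fedosov quantization and perturbative quantum field theory, arXiv:1603.09626.

\bibitem{DF} M.~D\"utsch and K.~Fredenhagen, Algebraic quantum field theory, perturbation theory, and the loop expansion, Commun.\ Math.\ Phys.\ {\bf 219} (2001).

\bibitem{Fedosov} B.~V.~Fedosov, A simple geometrical construction of deformation quantization, J.\ Differential Geom.\ {\bf 40} (1994).

\bibitem{FV} C.~J.~Fewster and R.~Verch, Dynamical locality and covariance: what makes a physical theory the same in all spacetimes?, Ann.\ Henri Poincar\'e {\bf 13} (2012).

\bibitem{FR} K.~Fredenhagen and K.~Rejzner, Batalin-Vilkovisky formalism in perturbative algebraic quantum field theory, Commun.\ Math.\ Phys.\ {\bf 317} (2013).

\bibitem{Hollands} S.~Hollands, Renormalized quantum Yang-Mills fields in curved spacetime, Rev.\ Math.\ Phys.\ {\bf 20} (2008), arXiv:0705.3340.

\bibitem{HW01} S.~Hollands and R.~M.~Wald, Local Wick polynomials and time ordered products of quantum fields in curved spacetime, Commun.\ Math.\ Phys.\ {\bf 223} (2001).

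\bibitem{HW02} S.~Hollands and R.~M.~Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, Commun.\ Math.\ Phys.\ {\bf 231} (2002).

\bibitem{HW05} S.~Hollands and R.~M.~Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, Rev.\ Math.\ Phys.\ {\bf 17} (2005).

\bibitem{Hormander} L.~H\"ormander, {\em The analysis of linear partial differential operators I}, Springer (1990).

\bibitem{Khavkine} I.~Khavkine, Covariant phase space, constraints, gauge and the Peierls formula, Int.\ J.\ Mod.\ Phys.\ A {\bf 29} (2014).

\bibitem{KM} I.~Khavkine and V.~Moretti, Analytic dependence is an unnecessary requirement in renormalization of locally covariant QFT, Commun.\ Math.\ Phys.\ {\bf 344} (2016).

\bibitem{KZ} H.~Kluberg-Stern and J.-B.~Zuber, Renormalization of non-Abelian gauge theories in a background-field gauge I, Phys.\ Rev.\ D {\bf 12} (1975).

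\bibitem{MW} P.~Mnev and K.~Wernli, Globalization of perturbative Chern-Simons theory on the moduli space of flat connections in the BV formalism, arXiv:2510.18653.

\bibitem{Moncrief} V.~Moncrief, Gauge symmetries of Yang-Mills fields, Ann.\ Phys.\ {\bf 108} (1977).

\bibitem{TZ} M.~Taslimi Tehrani and J.~Zahn, Background independence in gauge theories, Ann.\ Henri Poincar\'e {\bf 21} (2020), arXiv:1804.07640.

\bibitem{Zahn14} J.~Zahn, The renormalized locally covariant Dirac field, Rev.\ Math.\ Phys.\ {\bf 26} (2014), arXiv:1210.4031.

\bibitem{Zahn15} J.~Zahn, Locally covariant charged fields and background independence, Rev.\ Math.\ Phys.\ {\bf 27} (2015), arXiv:1311.7661.

\bibitem{Zahn22} J.~Zahn, Background independence and the Adler-Bardeen theorem, arXiv:2209.02393.

\bibitem{Zuckerman} G.~J.~Zuckerman, Action principles and global geometry, in {\em Mathematical aspects of string theory}, World Scientific (1987).

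\end{thebibliography}

\end{document}
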